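\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
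\newtheorem{example}[theorem]{Example}

\title{Nef exterior powers of the tangent bundle\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of any characteristic, we show that a smooth projective rationally connected variety $X$ is Fano as soon as $\bigwedge^r T_X$ is nef for some $1\le r<\dim X$. This extends a theorem of Gachet and Watanabe to positive characteristic, with no assumption of separability, liftability or Frobenius splitting.
\end{abstract}

\section{Introduction}

The classical theorems on positive tangent bundles do not depend on the ground field. In every characteristic, a smooth projective variety $X$ with $T_X$ ample is a projective space \cite{Mori}, and the work of Cho and Sato on ample $\bigwedge^2T_X$ also covers positive characteristic \cite{CS}. Much less is known in characteristic $p$ once ampleness is relaxed to nefness. The first thing to decide is then whether $X$, if it is rationally connected, has to be a Fano variety.

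Over the complex numbers, this is settled for all exterior powers $\bigwedge^rT_X$ with $r<n=\dim X$. The case $r=1$ is due to Demailly, Peternell and Schneider \cite{DPS}, and the case $r=2$ to Watanabe \cite{Wat2}. Gachet treated $r=n-1$ and asked about the other values \cite[Question 2]{Gac}, which Watanabe reduced to her result.

\begin{theorem}[{\cite[Theorem 1.2]{Gac}, \cite[Proposition 1.4]{Wat}}]\label{thm-GW}
A rationally connected complex projective manifold $X$ of dimension $n$ is Fano if $\bigwedge^rT_X$ is nef for some $1\le r\le n-1$.
\end{theorem}

In positive characteristic, Kanemitsu and Watanabe proved the case $r=1$ by constructing smooth extremal contractions \cite{KW}. This uses that all rational curves are free, which fails for $r\ge2$. Gachet's proof does not carry over either. It shows that all Chern numbers vanish unless $-K_X$ is big, and contradicts this with the equality $\chi(X,\OO_X)=1$, which comes from Hodge symmetry. In characteristic $p$, however, there are unirational varieties with $\chi(X,\OO_X)=0$, such as Hirokado's Calabi--Yau threefold \cite{Hir}. Recent results on the Albanese map of varieties with nef anticanonical divisor in characteristic $p$, such as \cite{FZ}, give nothing in the rationally connected case. The following is therefore natural.

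\medskip
\noindent{\bf Question.} Does Theorem \ref{thm-GW} hold over every algebraically closed field?
\medskip

We show that it does, for all $n$, $r$ and $p$.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective rationally connected variety of dimension $n$ over an algebraically closed field of arbitrary characteristic. If $\bigwedge^rT_X$ is nef for some $1\le r\le n-1$, then $X$ is a Fano variety.
\end{theorem}

The range of $r$ is optimal, as the Hirzebruch surface $\mathbb F_2$ shows. We do not assume that $X$ is separably rationally connected, so $X$ need not contain any free rational curve. Theorem \ref{thm-main} is a special case of an ampleness criterion.

\begin{theorem}\label{thm-crit}
Let $X$ be a smooth projective rationally connected variety over an algebraically closed field of arbitrary characteristic. If $L$ is a divisor such that both $T_X(L)$ and $\Omega_X(L)$ are nef, then $L$ is ample.
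\end{theorem}

Conversely, any large multiple of an ample divisor satisfies this assumption. Over $\C$, Theorem \ref{thm-crit} can be obtained along the lines of \cite{Gac}; the new case is that of positive characteristic.

The rest of the complex picture does not all survive. By \cite[Theorem 1.3]{Wat}, a complex projective manifold with nef $\bigwedge^{n-1}T_X$ has a finite \'etale cover which is a locally trivial Fano fibration over an abelian variety. Example \ref{ex-MB} shows that this fails in every positive characteristic. We also leave one point open. For $r=1$, rational \emph{chain} connectedness suffices by \cite{KW}, and we do not know whether it does for $r\ge2$.

Let us outline the proof. Assume that $L$ is not big, let $\nu$ be its numerical dimension and let $A$ be ample. The twisted jet bundles $J^m(A)(-A)$ are semistable of degree zero with respect to $L^\nu A^{n-\nu-1}$. In each of them, we take the smallest subsheaf of degree zero containing the jet of a fixed section of $A$. The main step, Proposition \ref{prop-key}, bounds the negativity of this subsheaf on covering families of curves, \emph{independently of $m$}. Rational curves then force these subsheaves to stabilize and to generate an $\OO_X$-coherent $\cD_X$-module. This module has positive degree, which is impossible.

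Several ideas are borrowed. Proposition \ref{prop-psef} adapts the duality theorem of \cite{BDPP}, and its proof in \cite{BFJ}, to classes that are not big. Lemma \ref{lem-big} and Proposition \ref{prop-descent} are algebraic counterparts of Demailly's regularization theorem and self-intersection inequality \cite{Dem}. Lemma \ref{lem-hull}(iii) uses Cartier descent as in \cite{MR}, and Lemma \ref{lem-span} is modelled on the theory of heights in \cite{Zhang}. Bounding formal sections by means of positive normal bundles goes back to Hartshorne \cite{Har}; see also \cite{Bost}.

\bigskip
\noindent{\bf Conventions.} The ground field $k$ is algebraically closed. Our statements are insensitive to enlarging $k$, so we take it uncountable. Varieties are integral. A projective variety $X$ is \emph{rationally connected} if there are a variety $S$ and a morphism $\PP^1\times S\to X$ such that the induced map $\PP^1\times\PP^1\times S\to X\times X$ is dominant \cite[IV.3.2]{Kol}. Divisors are Cartier, and we use the same letter for a divisor and its pullbacks. A \emph{model} of a projective variety is a projective variety mapping birationally onto it. We write $B\preceq B'$ if $B'-B$ is pseudoeffective. The bundle $\PP(V)$ parametrizes rank one quotients of $V$.

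\section{Two first lemmas}

A vector bundle is nef if and only if, after pullback to any smooth projective curve, its quotient line bundles have non-negative degree. Thus quotients and extensions of nef bundles are nef. So are their tensor products and their symmetric, exterior and divided powers. In characteristic zero, see \cite[Theorem 6.2.12]{Laz}. In characteristic $p$, let $V$ be nef on a curve of genus $g$, and let $H$ have degree $2g$. By Serre duality, $(F^{j*}V)(H)$ is globally generated for each power $F^j$ of the Frobenius. The operations above preserve global generation, and one concludes by letting $j$ go to infinity.

\begin{lemma}\label{lem-two}
Let $X$ be a smooth projective variety of dimension $n$, with $\bigwedge^rT_X$ nef for some $1\le r\le n-1$. Then $T_X(-nK_X)$ and $\Omega_X(-nK_X)$ are nef.
\end{lemma}

\begin{proof}
Taking the determinant shows that $-K_X$ is nef. Let $g:C\to X$ be a morphism from a smooth projective curve, and let $H$ be a quotient line bundle of $g^*\Omega_X$. The bundle $Q=g^*T_X/H^\vee$ has rank $n-1\ge r$, and $\bigwedge^rQ$ is nef. Hence $\deg H-\deg g^*K_X=\deg Q\ge0$. So $\Omega_X(-K_X)$ is nef, and so is its $(n-1)$-th exterior power $T_X(-(n-2)K_X)$.
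\end{proof}

The second lemma replaces the base-point-free theorem.

\begin{lemma}\label{lem-big}
Let $L$ be a nef and big divisor on a smooth projective variety $X$. If $T_X(L)$ is nef, then $L$ is ample.
\end{lemma}

\begin{proof}
Take an ample divisor $A$ and $D\in|jL-A|$ for some $j>0$. Let $\mu$ be the largest multiplicity of $D$ at a point. Given a curve $C\subset X$, let $i\le\mu$ be the smallest multiplicity of $D$ at a point of $C$. The $i$-jet of the equation of $D$ is a non-zero section of $(S^i\Omega_X)(D)|_C$. Since $(S^i\Omega_X)^\vee(iL)$ is nef, we get $(D+iL)\cdot C\ge0$. Therefore $(j+\mu)L-A$ is nef.
\end{proof}

\section{Results on nef divisors}

\subsection{Tools}

Let $\Sigma$ be a projective variety of dimension $d$. We use the following facts, all valid in any characteristic. In the first three, $B$, $C$, $P$ are nef $\Q$-divisors on $\Sigma$ and $1\le i\le d$.

\begin{itemize}
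\item The Khovanskii--Teissier inequality \cite[Section 1.6]{Laz}:
\begin{equation}\label{KT}
(B^iP^{d-i})\,(C^iP^{d-i})^{i-1}\le(BC^{i-1}P^{d-i})^i.
\end{equation}
\item The reverse Khovanskii--Teissier inequality \cite{JL}:
\begin{equation}\label{rKT}
(P^d)\,(B^iC^{d-i})\le\binom di\,(B^iP^{d-i})\,(P^iC^{d-i}).
\end{equation}
\item Siu's inequality \cite[Example 2.2.33]{Laz}: $\vol(B-C)\ge B^d-d\,B^{d-1}C$.
\item Fujita approximation \cite{Tak}: the volume of a big $\Q$-divisor $D$ is the supremum of $P^d$ over the nef $\Q$-divisors $P\preceq D$ on models of $\Sigma$.
\item Izumi's theorem \cite{Rees,HS}: if $v,v'$ are divisorial valuations centred at the maximal ideal of a local ring $O$ of a normal variety, then $v\le\lambda v'$ on $O$ for some constant $\lambda$.
\item The description of the non-nef locus \cite[Proposition 2.8]{ELMNP}, \cite{Mus}. Let $\Sigma$ be smooth, $D$ a big and $H$ an ample $\Q$-divisor, and $Z$ a subvariety of the stable base locus of $D+H$. Then there is $\eta>0$ such that $\ord_Z\Delta\ge\eta$ for all effective $\Delta\sim_\Q D$.
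\end{itemize}

A product of nef classes does not decrease when a factor $B$ is replaced by a nef class $B'\succeq B$. We use this without comment.

\begin{definition}
Let $N$ be a nef divisor on $\Sigma$, of numerical dimension $\nu(N)$. Its \emph{defect} is $\df(N)=d-\nu(N)$.
\end{definition}

If $A$ is nef and $N+A$ is ample, then $\df(N)$ is the least $e$ such that $N^{d-e}A^e>0$. In other words, it is the order of vanishing of the polynomial $(N+\eps A)^d$ at $\eps=0$.

\subsection{A criterion for pseudoeffectivity}

\begin{proposition}\label{prop-psef}
Let $N$, $A$ be nef divisors on $\Sigma$ with $N+A$ ample, and assume that $e=\df(N)$ satisfies $1\le e\le d-1$. Let $D$ be a divisor such that $N+D$ and $N-D$ are nef. If $D\cdot A^e\cdot P^{d-e-1}\ge0$ for every nef divisor $P$ on every model of $\Sigma$, then $D$ is pseudoeffective.
\end{proposition}

\begin{proof}
All parameters are rational. Put $w=d-e$, fix $t_0>0$ and let $b=t_0+2$. For $t\ge0$, set
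$$v(t)=\limsup_{\eps\to0^+}\frac{\vol(N+tD+\eps A)}{\binom de\,\eps^e},$$
so that $v(0)=N^wA^e>0$. We claim that there is a constant $\lambda$ such that
\begin{equation}\label{eq-step}
v(t+h)\ge v(t)-\lambda h^2\qquad\text{whenever }0\le t\le t_0,\ 0\le h\le1\text{ and }v(t)>0.
\end{equation}
Applying this $l$ times with $h=t_0/l$ and $l$ large gives $v(t_0)>0$. Then $N+t_0D$ is pseudoeffective. As $t_0$ is arbitrary, so is $D$.

Let us prove (\ref{eq-step}). By Fujita approximation, there are $\eps_j\to0$ and nef $\Q$-divisors $P_j$ on models of $\Sigma$ with
$$P_j\preceq N+tD+\eps_jA\preceq bN+\eps_jA\qquad\text{and}\qquad \frac{P_j^d}{\binom de\,\eps_j^e}\longrightarrow v(t).$$
We have $P_j^eN^w\le(bN+\eps_jA)^eN^w=\eps_j^e\,A^eN^w$. So (\ref{rKT}) gives $P_j^d\le\binom de\eps_j^e\,(P_j^wA^e)$, whence
\begin{equation}\label{eq-liminf}
\liminf_j P_j^wA^e\ge v(t).
\end{equation}

Now fix $0<\eps\le1$ and put $Q_j=P_j+\eps A$. Apply Siu's inequality to $Q_j+h(N+D)$ and $hN$. The nef classes $Q_j$, $N+D$ and $N$ are all $\preceq bN+(\eps+\eps_j)A$, so we obtain
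\begin{equation}\label{eq-siu}
\vol\big(N+(t+h)D+(\eps+\eps_j)A\big)\ge Q_j^d+dh\,Q_j^{d-1}D-d\,2^{d}h^2\big(bN+(\eps+\eps_j)A\big)^d.
\end{equation}
The first term on the right is at least $\binom de\eps^eP_j^wA^e$. For the second, expand
$$Q_j^{d-1}D=\sum_i\binom{d-1}{i}\eps^i\,P_j^{d-1-i}A^iD.$$
The summand with $i=e$ is non-negative by assumption. For the others, we use that
$$|P_j^{d-1-i}A^iD|\le(bN+\eps_jA)^{d-1-i}A^iN,$$
which tends to zero for $i<e$ and stays bounded for $i>e$. Finally, $(bN+\eps A)^d\le\eps^e(bN+A)^d$. Let $j$ go to infinity in (\ref{eq-siu}). By (\ref{eq-liminf}) and the continuity of the volume,
$$\vol\big(N+(t+h)D+\eps A\big)\ge\binom de\eps^e\big(v(t)-\lambda h^2\big)-O(\eps^{e+1}),$$
with $\lambda=d\,2^d(bN+A)^d$. This proves (\ref{eq-step}).
\end{proof}

\subsection{The defect along the non-nef locus}

\begin{proposition}\label{prop-descent}
Let $N$ be a nef and $D$ a pseudoeffective divisor on $\Sigma$, such that $N-D$ is nef. Let $T\subset\Sigma$ be a subvariety such that $D|_T$ is not pseudoeffective. Then there is a subvariety $Z$ with $T\subset Z\subsetneq\Sigma$ and $\df(N|_Z)\ge\df(N)$.
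\end{proposition}

\begin{proof}
Take a smooth projective alteration $\pi:\Sigma'\to\Sigma$ \cite{dJ}. We may replace $\Sigma$ by the Stein factorization of $\pi$, and $T$ by a subvariety mapping onto it. So we assume that $\Sigma$ is normal and $\pi$ is birational. Fix an ample divisor $H'$ on $\Sigma'$.

\smallskip
\emph{Choice of $Z$.} For rational $\eps>0$, let $B_\eps\subsetneq\Sigma'$ be the stable base locus of $D+\eps H'$. These sets grow as $\eps$ decreases. Let $T'\subset\Sigma'$ be a subvariety which is generically finite and surjective over $T$. As $D|_{T'}$ is not pseudoeffective, $T'\subset B_\eps$ for small $\eps$. Among the subvarieties containing $T$ and contained in some $\pi(B_\eps)$, choose one of maximal dimension and call it $Z$. It is an irreducible component of $\pi(B_\eps)$ for all small $\eps$. Let $\kappa\ge1$ be its codimension and $O=\OO_{\Sigma,Z}$. Fix a normal model $\Sigma''$ of $\Sigma'$ on which the ideal of $Z$ becomes an invertible ideal $\OO(-E)$.

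\smallskip
\emph{A uniform order of vanishing.} We claim that there is $\theta>0$ such that, for all small $\eps$, every effective $\Delta\sim_\Q D+\eps H'$ satisfies $\Delta\ge\theta E$ on $\Sigma''\times_\Sigma\Spec O$.

Write $Z=\pi(Z')$ with $Z'$ a subvariety of some $B_{\eps_0}$. The description of the non-nef locus, applied to $D+\frac{\eps_0}2H'$, gives $\eta>0$ such that $\ord_{Z'}\Delta\ge\eta$ whenever $\eps\le\eps_0/2$. Over $\Spec O$, the divisor $D$ is trivial and $H'\sim-G_0$ for a fixed effective divisor $G_0$, because $\pi$ is birational. Thus, for some $j>0$, $j(\Delta+\eps G_0)$ is the divisor of an element $u\in O$, and $\ord_{Z'}u\ge j\eta$. By Izumi's theorem, $u$ vanishes to order at least $j\eta/\lambda$ along each component of $E$ dominating $Z$, for a fixed constant $\lambda$. Subtracting $j\eps G_0$ proves the claim.

\smallskip
\emph{Intersection numbers.} Fix a small $\eps$, and $j$ such that $|j(D+\eps H')|$ has base locus $B_\eps$. Pass to a normal model of $\Sigma''$ on which the base ideal is $\OO(-jG)$. Then $D+\eps H'-G$ is nef, and so is $P=N+\eps H'-G$.

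Over $\Spec O$, both $G$ and $E$ are supported on the closed fibre, we have $G\ge\theta E$, and the classes $P\equiv\eps H'-G$ and $-E$ are relatively nef. Consider the intersection numbers $u_i=G\cdot P^{\kappa-1-i}\cdot(-E)^i$, computed over the residue field of $O$. For $0\le i\le\kappa-2$,
$$u_i\ge\theta\,E\cdot(\eps H'-G)\cdot P^{\kappa-2-i}\cdot(-E)^i\ge\theta\,u_{i+1}.$$
Moreover $u_{\kappa-1}\ge\theta\,E\cdot(-E)^{\kappa-1}\ge\theta$, as $E\cdot(-E)^{\kappa-1}$ is the multiplicity of $O$. Hence $u_0\ge\theta^\kappa$.

Let $a=\nu(N|_Z)$, let $H$ be ample on $\Sigma$, and put $\omega=N^aH^{\dim Z-a}$. Keeping only the components of $G$ that map onto $Z$, we find
$$(N+\eps H')^\kappa\cdot\omega\ \ge\ G\cdot P^{\kappa-1}\cdot\omega\ \ge\ u_0\,(\omega\cdot Z)\ \ge\ \theta^\kappa\,(\omega\cdot Z)>0.$$
The last bound does not depend on $\eps$. Thus $N^\kappa\cdot\omega>0$, that is, $\nu(N)\ge\kappa+\nu(N|_Z)$.
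\end{proof}

\section{Studying subsheaves of degree zero}\label{sec-hull}

In this section, $X$ is a smooth projective variety of dimension $n$, and $L$ is a divisor such that $T_X(L)$ and $\Omega_X(L)$ are nef. Adding their determinants shows that $L$ is nef. We assume that $\nu=\nu(L)$ satisfies $1\le\nu\le n-1$. We fix a very ample divisor $A$ and put
$$\delta=n-\nu,\qquad\alpha=L^\nu A^{\delta-1},\qquad\deg\cF=c_1(\cF)\cdot\alpha$$
for a coherent sheaf $\cF$ on $X$. Then $L\cdot\alpha=0$ and $A\cdot\alpha>0$. On any projective variety over $X$, an intersection number with at least $\nu+1$ factors $L$ vanishes.

\subsection{Hulls in bounded vector bundles}

\begin{definition}
A vector bundle $V$ on $X$ is \emph{bounded} if $V(mL)$ and $V^\vee(mL)$ are nef for some $m\ge0$. A subsheaf of a bounded bundle is \emph{null} if it is saturated and has degree zero.
\end{definition}

The bundles $S^i\Omega_X$ are bounded. So are duals, tensor products, extensions and Frobenius pullbacks of bounded bundles.

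Let $V$ be bounded. A torsion-free quotient of $V(mL)$ induces a nef vector bundle on a model of $X$, so it has non-negative degree. The same goes for $V^\vee(mL)$. Hence $\deg V=0$, and every subsheaf of $V$ has non-positive degree. It follows that, if $\cF\subset V$ is null, quotients of $\cF$ have non-negative degree and subsheaves of $V/\cF$ have non-positive degree.

\begin{lemma}\label{lem-hull}
Let $\cF$ be a coherent subsheaf of a bounded bundle $V$.
\begin{itemize}
\item[\rm(i)] There is a smallest null subsheaf $\cR\subset V$ containing $\cF$. We call it the \emph{hull} of $\cF$.
\item[\rm(ii)] If $\psi:V\to V'$ is a morphism of bounded bundles, the hull of $\psi(\cF)$ is the saturation of $\psi(\cR)$.
\item[\rm(iii)] In positive characteristic, the hull of $F^*\cF$ in $F^*V$ is $F^*\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\cG$ and $\cG'$ are null, then $\deg(\cG\cap\cG')=-\deg(\cG+\cG')\ge0$, so $\cG\cap\cG'$ is null. A null subsheaf of least rank containing $\cF$ therefore satisfies (i). By the remarks above, the preimage of a null subsheaf under $\psi$ is null, and so is the saturation of the image of a null subsheaf. This gives (ii).

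For (iii), let $\cG\subset F^*\cR$ be the hull of $F^*\cF$. The canonical connection on $F^*V$ induces an $\OO_X$-linear map
$$\cG\longrightarrow(F^*V\otimes\Omega_X)/(\cG\otimes\Omega_X).$$
Its image has non-positive degree, because $\cG\otimes\Omega_X$ is null. So its kernel is null. The kernel contains $F^*\cF$, hence equals $\cG$. By Cartier descent \cite[Theorem 5.1]{Katz}, $\cG=F^*\cG_0$ for some $\cG_0\subset V$. This subsheaf is null and contains $\cF$, so it contains $\cR$.
\end{proof}

\subsection{A uniform bound for hulls}

We call \emph{sweeping curve} a dominant morphism of $k$-schemes $g:C\to X$, where $C$ is a smooth projective curve over an algebraically closed extension of $k$. The example to keep in mind is the geometric generic member of a covering family. For $\cR\subset V$, we denote by $\cR_C\subset g^*V$ the saturation of the image of $g^*\cR$.

\begin{proposition}\label{prop-key}
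Let $c=4^n(L+A)^n+1$. Let $V$ be a bounded bundle, and let $\cR$ be the hull of the image of a non-zero map $s:\OO_X(-A)\to V$. Then $\cR_C(cL)$ is nef for every sweeping curve $C$.
\end{proposition}

What matters is that $c$ does not depend on $V$. We need three lemmas, the first of which accounts for the constant.

\begin{lemma}\label{lem-c}
Let $\Sigma\to X$ be a surjective morphism from a projective variety of dimension $d$, let $P$ be a nef divisor on $\Sigma$, and let $\delta<i\le d$. Then $A^iP^{d-i}\le c\,LA^{i-1}P^{d-i}$.
\end{lemma}

\begin{proof}
Suppose not. Then $A^iP^{d-i}>0$, so $i\le n$. Put $M=L+A/c$. We have $MA^{i-1}P^{d-i}\le\frac2c\,A^iP^{d-i}$, so by (\ref{KT}),
$$M^iP^{d-i}\le(2/c)^i\,A^iP^{d-i}\le2^nc^{-\delta-1}\,A^iP^{d-i}.$$
Let $H$ be ample on $\Sigma$ and $M_\theta=M+\theta H$ for rational $\theta>0$. By (\ref{rKT}),
$$(M_\theta^d)\,(A^iP^{d-i})\le\binom di(A^iM_\theta^{d-i})\,(M_\theta^iP^{d-i}).$$
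Put $f=d-n$, divide by $\theta^f$ and let $\theta$ go to zero. Since $\binom di\binom{d-i}f=\binom df\binom ni$, this yields
$$(M^n)_X\,(A^iP^{d-i})\le\binom ni(A^iM^{n-i})_X\,(M^iP^{d-i}).$$
Now $(M^n)_X\ge c^{-\delta}$ and $(A^iM^{n-i})_X\le(L+A)^n$. Altogether $c\le4^n(L+A)^n$, a contradiction.
\end{proof}

We now fix $V$, $s$ and $\cR$ as in Proposition \ref{prop-key}. The quotient $V/\cR$ defines a rational section of a Grassmann bundle of $V$. Its closure $X'$ is a model of $X$, on which $\cR$ induces a subbundle $\cR'$ of $V$. Let
$$Y=\PP(\cR'),\qquad\xi=c_1(\OO_Y(1)),\qquad q=c_1(V/\cR').$$
The map $s$ gives a section $\tilde s$ of $\OO_Y(\xi+A)$. The variety $Y$ is closed in a two-step flag bundle of $V$, whose tautological quotients have determinants $\xi+q$ and $q$. So there is $m\ge0$ such that $\xi+q+mL$ and $q+mL$ are nef, and their sum is ample over $X$. We put
$$N=\xi+2q+(2m+1)L.$$
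Then $N$, $N\pm\xi$ and $N-L$ are nef, and $N+A$ is ample.

For a subvariety $\Sigma\subset Y$ of dimension $n+f$ that dominates $X$, define its \emph{height} as
$$\hgt(\Sigma)=N^{f+1}\cdot\alpha\cdot\Sigma\ge0.$$
The divisor $N-\xi$ comes from $X'$ and has degree zero against $\alpha$. So any of the factors $N$ may be replaced by $\xi$ in this formula. In particular, $\hgt(Y)=\deg\cR=0$.

\begin{lemma}\label{lem-height}
Let $\Sigma\subset Y$ dominate $X$. Then $\hgt(\Sigma)=0$ if and only if $\df(N|_\Sigma)\ge\delta$.
\end{lemma}

\begin{proof}
We compute on $\Sigma$. If the defect is at least $\delta$, then $\hgt(\Sigma)\le N^{f+1+\nu}A^{\delta-1}=0$.

Conversely, put $N_\eps=N+\eps A$ and $L_\eps=L+\eps A$. The polynomial $N_\eps^fL_\eps^n$ vanishes to order exactly $\delta$ at $\eps=0$. The polynomial $N_\eps^{f+1}L_\eps^{n-1}$ has no term of degree less than $\delta-1$, and its term of degree $\delta-1$ is a multiple of $\hgt(\Sigma)$. If the height is zero, the inequality
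$$(N_\eps^{n+f})\,(N_\eps^fL_\eps^n)^{n-1}\le(N_\eps^{f+1}L_\eps^{n-1})^n$$
from (\ref{KT}) shows that $N_\eps^{n+f}=O(\eps^\delta)$.
\end{proof}

\begin{lemma}\label{lem-span}
Let $\Sigma\subset Y$ dominate $X$ and have height zero. Then $\tilde s$ does not vanish identically on $\Sigma$.
\end{lemma}

\begin{proof}
Let $K=k(X)$, and let $R$ be the generic fibre of $\cR$. Let $W\subset R\otimes_K\overline K$ be the space of linear forms vanishing at all $\overline K$-points of the generic fibre of $\Sigma\to X$, and let $\rho\ge1$ be its codimension. It is invariant under $\mathrm{Aut}(\overline K/K)$, hence defined over a finite purely inseparable extension of $K$. So it comes from a saturated subsheaf $\mathcal W\subsetneq\varphi^*\cR$, where $\varphi:X\to X$ is the identity in characteristic zero and a power of the Frobenius otherwise.

We claim that $\mathcal W$ is null. Choose a model $X''$ of the source of $\varphi$ which maps to $X'$, and on which $\mathcal W$ induces a subbundle of $\cR'$, with quotient $U$ of rank $\rho$. We view $X''$ as a $k$-variety through its map to $X'$. Consider the fibre product over $X'$ of $X''$ and of $\rho$ copies of $\Sigma$. Write $\xi_i$ and $N_i$ for the divisors coming from the $i$-th copy. Each reduced irreducible component dominating $X'$ has dimension $n+\rho f$ and carries a natural map
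$$U\longrightarrow\OO(\xi_1)\oplus\dots\oplus\OO(\xi_\rho).$$
By the definition of $W$, this map is generically an isomorphism on some such component $\Pi$. So $\xi_1+\dots+\xi_\rho-c_1(U)$ is effective on $\Pi$.

We intersect it with the product of nef classes $\gamma=N_1^f\cdots N_\rho^f\cdot\alpha$. By the projection formula for the $i$-th map $\Pi\to\Sigma$, the number $\xi_i\cdot\gamma$ is a multiple of $\hgt(\Sigma)=0$. Thus $c_1(U)\cdot\gamma\le0$. But $c_1(U)\cdot\gamma$ is a positive multiple of $\deg(\varphi^*\cR/\mathcal W)=-\deg\mathcal W$, which proves the claim.

If $\tilde s$ vanished on $\Sigma$, then $\mathcal W$ would contain the image of $\varphi^*s$. This is impossible, since the hull of that image is $\varphi^*\cR$ by Lemma \ref{lem-hull}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Put $D=\xi+cL$. We first show that $D|_T$ is pseudoeffective for every subvariety $T\subset Y$ dominating $X$.

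Since $\hgt(Y)=0$, there is a subvariety $\Sigma\supset T$ of height zero which is minimal with these properties. Let $d=\dim\Sigma$ and $e=\df(N|_\Sigma)$. We have $e\ge\delta$ by Lemma \ref{lem-height}. We also have $e\le d-1$, because $N-L$ is nef and $\nu\ge1$. By Lemma \ref{lem-span}, $\xi+A$ is effective on $\Sigma$. For a nef divisor $P$ on a model of $\Sigma$, Lemma \ref{lem-c} with $i=e+1$ now gives
$$D\cdot A^e\cdot P^{d-e-1}\ge(\xi+A)\cdot A^e\cdot P^{d-e-1}\ge0.$$
As $(c+1)N\pm D$ are nef, Proposition \ref{prop-psef} shows that $D|_\Sigma$ is pseudoeffective. If $D|_T$ were not, Proposition \ref{prop-descent} would give $T\subset Z\subsetneq\Sigma$ with $\df(N|_Z)\ge e\ge\delta$. Then $Z$ would have height zero, against the minimality of $\Sigma$.

Let now $C$ be a sweeping curve. It lifts to $X'$, and the pullback of $\cR'$ is $\cR_C$. A quotient line bundle of $\cR_C$ is thus the pullback of $\OO_Y(1)$ by a morphism $C\to Y$. This morphism dominates a subvariety $T$ as above, so $D$ has non-negative degree on $C$. The same applies to the finite covers of $C$, which are sweeping curves too. Hence $\cR_C(cL)$ is nef.
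\end{proof}

\section{Results on $\bigwedge^rT_X$}

\subsection{Jets on a rationally connected variety}

Let $X$ be a smooth projective rationally connected variety of positive dimension, and let $A$ be a very ample divisor. Denote by $I$ the ideal of the diagonal of $X\times X$, and by $p_1,p_2$ the projections. Put
$$J^m=p_{1*}\big(p_2^*\OO_X(A)\otimes\OO_{X\times X}/I^{m+1}\big),\qquad\cJ=\varprojlim J^m.$$
The vector bundle $J^m$ is an iterated extension of the $(S^i\Omega_X)(A)$ for $0\le i\le m$. We write $\widehat J$ for the inverse limit of the generic fibres of the $J^m$.

Let $\PP^1\times S\to X$ be as in the definition of rational connectedness. Let $g:\PP^1_K\to X$ be its geometric generic member, where now $K=\overline{k(S)}$. This is a sweeping curve. Put $a=\deg g^*A$. The diagonal of $\PP^1\times\PP^1$ has ideal $\OO(-1,-1)$, so for $m\ge a$ the jet bundle of $\OO(a)$ on $\PP^1_K$ sits in an exact sequence
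\begin{equation}\label{eq-jets}
0\to H^0(\OO(a))\otimes\OO\to J^m_{\PP^1}(\OO(a))\to\OO(-m-1)^{\oplus(m-a)}\to0.
\end{equation}
Composing with the pullback of jets by $g\times g$, we get linear maps
$$\tau_m:g^*J^m\to J^m_{\PP^1}(\OO(a))\to\OO(-m-1)^{\oplus(m-a)}.$$

\begin{lemma}\label{lem-jets}
Let $u=(u_m)\in\widehat J$. If $u_a=0$ and $\tau_m(u_m)=0$ for all large $m$, then $u=0$.
\end{lemma}

\begin{proof}
By (\ref{eq-jets}), the pullback of $u_m$ is the $m$-jet of a polynomial of degree at most $a$. Its $a$-jet vanishes, so it is zero. Let $O$ and $O'$ be the local rings of $X\times X$ and $\PP^1_K\times_K\PP^1_K$ along their diagonals. It remains to see that the map of completions $\widehat O\to\widehat{O'}$ is injective.

The map $O\to O'$ is local, and it is injective by the choice of $S$. The valuation of $O'$ induces a non-trivial valuation $v$ of $k(X\times X)$, centred at the maximal ideal of $O$. It is the restriction of a divisorial valuation of $k(\PP^1\times\PP^1\times S)$. The transcendence degree of the extension of residue fields is at most that of the extension of function fields, so $v$ is divisorial too. By Izumi's theorem, $v\le\lambda\ord$ on $O$ for some $\lambda\ge1$, where $\ord$ is the order along the diagonal.

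Let $\hat x\in\widehat O$ be non-zero, of order $j$. Choose $x\in O$ with $\ord(\hat x-x)>\lambda j$. In $\widehat{O'}$, the image of $x$ has valuation at most $\lambda j$, and that of $\hat x-x$ has larger valuation. So the image of $\hat x$ is non-zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-crit}}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
We may assume $n=\dim X\ge1$. The divisor $L$ is nef. On the normalization of a rational curve $C\subset X$, the bundle $\Omega_X$ maps non-trivially to $\OO(-2)$, so $L\cdot C\ge2$ and $\nu(L)\ge1$. By Lemma \ref{lem-big}, it suffices to prove that $L$ is big. Suppose that it is not, so that Section \ref{sec-hull} applies.

The bundles $V_m=J^m(-A)$ are bounded. The jets of a fixed non-zero section of $\OO_X(A)$ give compatible non-zero maps $\OO_X(-A)\to V_m$. Let $\cR_m\subset V_m$ be the hulls of their images. By Lemma \ref{lem-hull}(ii), truncation induces generically surjective maps $\cR_{m+1}\to\cR_m$.

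\smallskip
\emph{Step 1: the ranks of the $\cR_m$ stabilize.} By Proposition \ref{prop-key}, the bundle $(\cR_m)_{\PP^1_K}$ has no non-zero map to $\OO(-m-1-a)$ once $m+1+a>c\deg g^*L$. Hence $\tau_m$ vanishes on $g^*\cR_m(A)$ for large $m$. Let $\widehat R\subset\widehat J$ be the inverse limit of the generic fibres of the $\cR_m(A)$. It surjects onto each of them, and by Lemma \ref{lem-jets} it injects into the generic fibre of $J^a$. So $\cR_{m+1}\to\cR_m$ is injective and generically bijective for $m\ge a$.

\smallskip
\emph{Step 2: the sheaves $\cR_m$ stabilize.} Let $C$ be the geometric generic intersection of $n-1$ members of $|A|$. It is a sweeping curve, and it avoids every closed subset of $X$ of codimension two. Thus $(\cR_m)_C=\cR_m|_C$, and Proposition \ref{prop-key} gives
$$c_1(\cR_m)\cdot A^{n-1}\ge-c\,\rk(\cR_m)\,L\cdot A^{n-1}.$$
For $m\ge a$, the integers on the left are non-increasing and bounded below. So for large $m$ the map $\cR_{m+1}\to\cR_m$ is an isomorphism in codimension one. It is then an isomorphism, as both sheaves are reflexive. Fix such an $m_0$. We obtain a non-zero coherent subsheaf
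$$\cM_0=\varprojlim\cR_m(A)\subset\cJ,\qquad\cM_0\simeq\cR_{m_0}(A).$$

\smallskip
\emph{Step 3: differentiating.} Let $\cD_X$ be the full sheaf of differential operators, and $\cD^{\le l}$ the subsheaf of operators of order at most $l$. Letting operators act on the first factor of $X\times X$ makes $\cJ$ a left $\cD_X$-module. Let $\cM_l$ be the image of the coherent sheaf $\cF_l=\cD^{\le l}\otimes_{\OO_X}\cM_0$ in $\cJ$.

For fixed $l$ and large $m$, the sheaf $g^*\cF_l$ has no non-zero map to $\OO(-m-1)$. By Lemma \ref{lem-jets}, the maps $\cF_l\to J^m$ for $m\ge a$ then have the same kernel at the generic point. Since the $J^m$ are torsion-free, they have the same kernel everywhere. So $\cM_l$ maps isomorphically onto a coherent subsheaf of $J^a$. The increasing sequence $(\cM_l)$ is therefore stationary, and its union $\cM$ is an $\OO_X$-coherent $\cD_X$-module.

The class $c_1(\cM)$ is numerically trivial. In characteristic zero, $\cM$ is a vector bundle with a connection. In characteristic $p$, it is the pullback of a vector bundle by every power of the Frobenius \cite[Theorem 1.3]{Gie}. Consequently
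$$\deg\cM(-A)=-\rk(\cM)\,A\cdot\alpha<0.$$
On the other hand, put $\cM_{-1}=0$. For each $l\ge0$, the sheaf $(\cM_l/\cM_{l-1})(-A)$ is a quotient of $(S^l\Omega_X)^\vee\otimes\cR_{m_0}$, which is a null subsheaf of the bounded bundle $(S^l\Omega_X)^\vee\otimes V_{m_0}$. So it has non-negative degree. Summing over $l$ gives $\deg\cM(-A)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-two}, Theorem \ref{thm-crit} applies to $L=-nK_X$.
\end{proof}

\subsection{An example}

The varieties below are the families of Moret-Bailly \cite{MB}, in the higher-dimensional form studied by R\"ossler and Schr\"oer \cite{RS}.

\begin{example}\label{ex-MB}
Let $E$ be a supersingular elliptic curve in characteristic $p$, and let $B=\PP^p$. The subbundle $\OO_B(-1)\subset\OO_B^{\oplus(p+1)}$ is the Lie algebra of a subgroup scheme of $\alpha_p^{p+1}\times B\subset E^{p+1}\times B$. Let $\pi:E^{p+1}\times B\to X$ be the quotient. Then $X$ is smooth and projective, of dimension $n=2p+1$. The tangent sequence of a quotient by a foliation \cite{Eke} reads
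$$0\to T_B(-1)\oplus T_B\to\pi^*T_X\to\OO_B(-p)\to0.$$
Hence $\pi^*\OO_X(-K_X)=\OO_B(2)$. The pullback of $\bigwedge^{n-1}T_X=\Omega_X(-K_X)$ is an extension of $\Omega_B(3)\oplus\Omega_B(2)$ by $\OO_B(p+2)$. So $\bigwedge^{n-1}T_X$ is nef.

Suppose that a finite \'etale cover $\tilde X$ of $X$ has a smooth morphism with Fano fibres onto an abelian variety. These fibres are rationally chain connected \cite[V.2.13]{Kol}. So they are contracted by the natural map $\tilde X\to E^{p+1}/\alpha_p^{p+1}$, and have dimension at most $p$. Thus $T_{\tilde X}$ has a trivial quotient of rank at least $p+1$. The zero section $B\to X$ lifts to $\tilde X$, and $T_B(-1)\oplus T_B$ has no non-zero map to $\OO_B$. Along $B$, our trivial bundle is therefore a quotient of $\OO_B(-p)$, which is absurd.
\end{example}

\end{document}
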